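\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{romexample}{Example}
\renewcommand{\theromexample}{\Roman{romexample}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Kb}{\overline K}
\newcommand{\D}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\UU}{\mathcal U}
\newcommand{\GG}{\mathbf G}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[$1/\pi$-formulas without modular $q$-factorial analogues]{Ramanujan's and the Chudnovskys' $1/\pi$-formulas have no modular $q$-factorial analogues}
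\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 33D15, 11F37. Secondary: 11G15, 12H25, 33C20}
\keywords{$q$-analogues, $1/\pi$-series, mock theta function, roots of unity, $p$-adic differential equations}

\begin{abstract}
We prove that Ramanujan's $1/\pi$-series with linear factor $26390n+1103$, the Chudnovsky series, and three further series of this kind have no $q$-analogue built from $q$-factorials whose sum is modular, mock modular or an infinite product. The number and size of the $q$-factorials are unrestricted, and no Wilf-Zeilberger pair is assumed to exist. The obstruction is a CM period, which must occur in the asymptotic expansion of the sum at $q=1$. We detect it by $p$-adic continuation through roots of unity, between two primes of supersingular reduction.
\end{abstract}

\maketitle

\section{Introduction}

The two best known series for $1/\pi$ are those of Ramanujan and of the Chudnovsky brothers \cite{CC}:
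\begin{align}
\sum_{n\ge0}\frac{(\frac14)_n(\frac12)_n(\frac34)_n}{(1)_n^3}\,\frac{26390n+1103}{99^{4n}}&=\frac{9801}{2\sqrt2\,\pi},\label{ram}\\
\sum_{n\ge0}\frac{(\frac16)_n(\frac12)_n(\frac56)_n}{(1)_n^3}\,\frac{545140134n+13591409}{(-53360)^{3n}}&=\frac{426880\sqrt{10005}}{\pi}.\label{chud}
\end{align}
They belong to a family
\begin{equation}\label{gen}
\sum_{n\ge0}c_nz^nL(n)\in\frac{\Qb^{\times}}{\pi},\qquad c_n=\frac{(\frac12-s)_n(\frac12)_n(\frac12+s)_n}{(1)_n^3},\qquad \deg L=1,
\end{equation}
which is explained by complex multiplication \cite{BB,ChC}.

Beginning with \cite{GL,GZ,Gu}, $q$-analogues have been found for several slowly converging members of this family; see \cite{Ca} for recent work. Au \cite{Au} obtained twenty-one $q$-analogues of $1/\pi^k$-formulas by a uniform method, lifting Wilf-Zeilberger seeds to the $q$-setting. Here are two typical identities from \cite{GZ,Au}, where $0<q<1$ and $(a;q)_n=\prod_{j<n}(1-aq^j)$:
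\begin{align*}
\sum_{n\ge0}\frac{q^{2n^2}(1-q^{8n+1})(q;q^2)_{2n}(q;q^2)_n^2}{(q^2;q^2)_{2n}(q^6;q^6)_n^2}&=\frac{(q;q^2)_\infty(q^3;q^6)_\infty}{(q^2;q^2)_\infty(q^6;q^6)_\infty},\\
\sum_{n\ge0}\frac{q^{2n}(2-q^{2n}-q^{4n+1})(q;q^2)_n^4}{(1+q^{2n+1})(q^2;q^2)_{2n}(q^2;q^2)_n^2}&=\frac{(q;q^2)_\infty^4}{(q^2;q^2)_\infty^3}\,\omega(q).
\end{align*}
The first is modular, and the second involves the mock theta function $\omega$. Au points out that \eqref{ram} lies beyond his method. He suggests that further seeds may be missing, and that a $q$-analogue of \eqref{ram} may involve higher modular objects. The purpose of this article is to decide whether an identity like the two above can exist for \eqref{ram} or \eqref{chud}.

The summands of all twenty-one identities of \cite{Au}, with their free parameters specialized, have the following shape.

\begin{definition}\label{def}
A \emph{$q$-factorial term} is $t_n(q)=P(q,q^n)h_n(q)$, where
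$$h_n(q)=(\pm1)^nq^{An^2+Bn}\prod_i(q^{d_i};q^{d_i})_{b_in}^{e_i},\qquad A,B\in\Q,\quad b_i,d_i\in\Z_{\ge1},\quad e_i\in\Z,$$
and $P(q,T)$ is an element of $\Qb(q)[T,T^{-1}]$ divided by a product of cyclotomic polynomials $\Phi_k(q^uT^v)$ with $k\ge2$ and $u,v\in\Z$. The term \emph{deforms} \eqref{gen} if $t_n(q)\to c_nz^nL(n)$ as $q\to1$, for each $n$. An identity $\sum_{n\ge0}t_n(q)=F(q)$ is a \emph{$q$-factorial analogue} of \eqref{gen} if, in addition, $\sum_n n^k|t_n(q)|$ stays bounded as $q\to1^-$, for each $k\geq 0$.
\end{definition}

Symbols such as $(q;q^2)_n$, $(-q;q)_n$ and $(q,q^5;q^6)_n$ are quotients of $q$-factorials, so they are covered. The last condition keeps the mass of the sum from escaping to $n=\infty$. Without a condition of this kind, the termwise limit says nothing about $F$.

We say that $F$ is of \emph{modular type} if it is a polynomial over $\Qb$ in the following functions of $q=e^{2\pi i\tau}$:
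\begin{itemize}
\item elements of $\Qb(q^{1/N})$;
\item weakly holomorphic modular or quasimodular forms, of integral or half-integral weight on congruence subgroups, with algebraic Fourier coefficients;
\item Zwegers' functions $\mu(u,v;N\tau)$ with $u,v\in\Q\tau+\Q$ \cite{Zw}.
\end{itemize}
This includes Ramanujan's mock theta functions and their products with theta quotients.

\begin{theorem}\label{main}
Consider \eqref{ram}, \eqref{chud}, or one of the series \eqref{gen} with $(s,z)$ equal to
$$\left(\tfrac14,\ 99^{-2}\right),\qquad \left(\tfrac13,\ (4/85)^{3}\right),\qquad\left(\tfrac13,\ -440^{-3}\right).$$
It has no $q$-factorial analogue whose sum is of modular type. Nor has it one whose sum is an element of $\Qb(q^{1/N})$ times a product $\prod_j(q^{u_j};q^{v_j})_\infty^{\pm1}$, modular or not.
\end{theorem}

So no enlargement of the list of seeds can produce such an identity. The theorem follows from a stronger statement, which does not refer to a right-hand side. If $t_n$ deforms \eqref{gen}, there are polynomials $p_k\in\Qb[x]$ with $t_n(e^{-\eps})=c_nz^n\sum_kp_k(n)\eps^k$. Put
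$$f_k=\sum_{n\ge0}p_k(n)c_nz^n .$$
These are the coefficients of the asymptotic expansion of $F(e^{-\eps})$.

\begin{theorem}\label{trans}
For every $q$-factorial term deforming one of these five series, some $f_k$ is transcendental over $\Q(\pi)$.
\end{theorem}

We outline the proof. If all $f_k$ are algebraic over $\Q(\pi)$, then every $p_k$ is a multiple of $L$ modulo telescoping. This yields relations among three \emph{reflected series}, obtained by summing $t_n$ backwards from its zeros. The reflected series converge $p$-adically near $q=1$ when $p$ divides the denominator of $z$. The relations involve a rational number $\kappa_p$, which determines the quaternion algebra ramified at $p$ and $\infty$. We take two such primes $p,\ell$ and carry the relations along the two sides of the square
$$\begin{CD}
1@>{p\text{-adic disc}}>>\zeta_{p^i}\\
@V{\ell\text{-adic disc}}VV@VV{\ell\text{-adic disc}}V\\
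\zeta_{\ell^j}@>>{p\text{-adic disc}}>\zeta_{p^i}\zeta_{\ell^j}
\end{CD}$$
to conclude $\kappa_p=\kappa_\ell$, which is false. Since the term is arbitrary, the series have no evident reason to converge along the way. The central step, Proposition \ref{cont}, shows that the relations themselves force convergence.

Several ingredients come from earlier work. Testing modularity by asymptotics is familiar from Nahm's problem \cite{VZ}. The $p$-adic evaluation of hypergeometric functions at supersingular CM points is due to Beukers \cite{Be} and Andr\'e \cite{An}, and the traces behind $\kappa_p$ are those of Gross and Zagier \cite{GZa}. Continuation between roots of unity whose ratio has prime power order is Habiro's idea \cite{Ha}. Lemma \ref{gamma} is a variant of Koblitz's $p$-adic $q$-gamma function \cite{Ko}, and Lemma \ref{mono} follows the primitivity and tensor indecomposability arguments for hypergeometric sheaves \cite{Ka,KT}.

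The result has limits. We do not treat summands outside Definition \ref{def}, such as those containing $z^n$ itself, an isolated symbol $(q;q^{11})_n$, or an uncancelled denominator $1-q^{3n+1}$. The method also needs two suitable primes, so it does not decide the series with $z=3^{-4}$ and $z=-18^{-2}$ mentioned in \cite{Au}.

Section 2 studies the expansion at $q=1$ and reduces Theorem \ref{main} to Theorem \ref{trans}. Section 3 contains the continuation argument. Section 4 proves a general criterion and applies it to the five series.

\section{$q$-factorial terms at $q=1$}

\subsection{Basic properties}
From now on $s\in\{\frac14,\frac13\}$ and $(a_1,a_2,a_3)=(\frac12-s,\frac12,\frac12+s)$. A prime is \emph{good} if it divides no denominator of the $a_j$. We use the elliptic curves
\begin{equation}\label{curves}
\begin{aligned}
s=\tfrac14:&\quad E_w:\ \mathsf y^2=\mathsf x^3+w\mathsf x^2+\mathsf x,& Z(w)&=16(w^2-4)/w^4,\\
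s=\tfrac13:&\quad E_w:\ \mathsf y^2=\mathsf x^3+w\mathsf x+1,& Z(w)&=1+27/(4w^3).
\end{aligned}
\end{equation}
We fix a series \eqref{gen} with $z\in\Q$, $0<|z|<1$ and $L\in\Q[x]$. We assume that the curve $E=E_w$ with $Z(w)=z$ has complex multiplication by a field other than $\Q(\sqrt{-1})$ and $\Q(\sqrt{-3})$. We also fix a $q$-factorial term deforming the series.

Put $q=e^{-\eps}$ and write $P(x)$ for $P(q,q^x)$. As $\Phi_k(1)\ne0$ for $k\ge2$, we have $P(x)\in\Qb[x]((\eps))$. Let $\mathsf e(y)=(1-e^{-y})/y$, and let $\varphi_0(x;\eps)\in\Q[x][[\eps]]$ interpolate $\prod_{j=1}^x\mathsf e(j\eps)$. Set
$$\varphi(x)=q^{Ax^2+Bx}\prod_i\varphi_0(b_ix;d_i\eps)^{e_i},\qquad \mu_1(\beta)=\sum_{i:\ b_i\beta\in\Z}e_i\quad(\beta\in\Q\cap(0,1]).$$

\begin{lemma}\label{basic}
(a) We have $\sum e_ib_i=0$ and $h_n=c_nz^n\varphi(n)$. Moreover $\mu_1(a_j)=1$, $\mu_1(1)=-3$, and $\mu_1=0$ elsewhere. For good $p$,
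\begin{equation}\label{vz}v_p(z)=\sum_i e_ib_iv_p(d_i).\end{equation}
(b) The series $\rho=\varphi(-a_2)^2/(\varphi(-a_1)\varphi(-a_3))$ lies in $\Q(q^{1/N})$ for some $N$.
\end{lemma}
\begin{proof}
(a) We have $h_n=\eps^{n\sum e_ib_i}(\pm1)^n\prod_i(d_i^{b_in}(b_in)!)^{e_i}\varphi(n)$. A nonzero limit of $t_n$ for all large $n$ forces $\sum e_ib_i=0$ and $P(x)\in\Qb[x][[\eps]]$. Then
$$h_{n+1}(1)/h_n(1)=\pm\prod_i(d_ib_i)^{e_ib_i}\prod_\beta(n+\beta)^{\mu_1(\beta)}$$
equals $z\prod_j(n+a_j)/(n+1)^3$ up to a factor $r(n+1)/r(n)$ with $r$ rational. Such a factor changes neither the leading coefficient nor the multiplicities counted modulo $\Z$. This gives $\mu_1$ and $h_n(1)=c_nz^n$. The function $\mu_1$ determines $\sum_{b_i=b}e_i$ for each $b$, so $\prod(b_in)!^{e_i}$ is $(4n)!/n!^4$ or $(6n)!/((3n)!\,n!^3)$. Hence $\prod b_i^{e_ib_i}$ is $256$ or $1728$, and \eqref{vz} follows.

(b) Since $\log\mathsf e(y)+y/2$ is even, $\varphi_0(x;\eps)\varphi_0(-1-x;\eps)=q^{x(x+1)/2}$. Therefore
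$$\varphi(x)\varphi(-1-x)=q^{Q(x)}\prod_i\prod_{k=1}^{b_i-1}\mathsf e\big(d_i(b_ix+k)\eps\big)^{-e_i},\qquad Q\in\Q[x].$$
At $x=-a_j$ this is a rational function of some $q^{1/N}$ times $\eps^{\sum e_i(b_i-1)-\mu_1(a_j)}$. The exponent does not depend on $j$, and $a_1+a_3=2a_2=1$.
\end{proof}

In particular $P(x)\varphi(x)=\sum_kp_k(x)\eps^k$ with $p_0=L$. Replacing $q$ by $q^N$ preserves Definition \ref{def} and multiplies $f_k$ by $N^k$. We may therefore assume that $\rho\in\Q(q)$, and that $12$ divides $A$, $B$, the $d_i$ and all exponents of $T$ in $P$.

\subsection{The right-hand side}
\begin{lemma}\label{asym}
For a $q$-factorial analogue, $F(e^{-\eps})\sim\sum_kf_k\eps^k$ as $\eps\to0^+$. If $F$ is of one of the two kinds in Theorem \ref{main}, every $f_k$ is algebraic over $\Q(\pi)$.
\end{lemma}
\begin{proof}
For suitable constants $c,C$, the function $t_n(e^{-\eps})$ is holomorphic and $O((n+1)^C|z|^n)$ on $|\eps|\le c/(n+1)^2$. For $n\le\eps^{-1/3}$, Cauchy's estimate bounds its Taylor remainder of order $k$ by $O(\eps^k(n+1)^{C+2k}|z|^n)$. The terms with $n>\eps^{-1/3}$ contribute $O(\eps^k)$ for every $k$, by Definition \ref{def}. This proves the first claim.

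Each symbol $(q^u;q^v)_\infty$ has an expansion $Ce^{-c/\eps}\eps^r(1+\eps\,\Q[[\eps]])$. So in the product case $f_k\in\Qb f_0=\Qb/\pi$.

For the modular case, let $\mathcal B$ be the ring of functions holomorphic near $0$ in $|\arg\eps|<\pi$ that have there a Gevrey-$1$ Laurent expansion in $\eps^{1/2}$, with coefficients algebraic over $\Q(\pi)$. Each generator of modular type has the form $\sum_je^{\gamma_j/\eps}\phi_j(\eps)$, with $\phi_j\in\mathcal B$ and $\gamma_j$ decreasing to $-\infty$. For (quasi)modular forms this is the transformation $\tau\mapsto-1/\tau$. For $\mu$, the transformation law \cite[Chapter~1]{Zw} adds a Mordell integral. Completing the square turns it into finitely many residues and an elementary multiple of
$$\int e^{-cy^2/\eps}\frac{e^{-2\pi ay}}{\cosh\pi(y+ib)}\,dy,\qquad a,b\in\Q,\quad c\in\pi^2\Q_{>0},$$
taken along the real line, indented at $0$ if necessary. All poles are purely imaginary, so rotating the contour shows that this integral lies in $\mathcal B$. Thus $F$ has the same form as the generators. By Watson's uniqueness theorem, a nonzero element of $\mathcal B$ has a nonzero expansion. As $F$ tends to $f_0\ne0$, its leading term has $\gamma_j=0$, and $\sum f_k\eps^k$ is the expansion of that $\phi_j$.
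\end{proof}

Thus Theorem \ref{main} follows from Theorem \ref{trans}.

\subsection{Complex and $p$-adic periods}
Let $\theta=Z\,d/dZ$. The operator $\theta^3-Z\prod_j(\theta+a_j)$ has the solutions
$$y_0=\sum_{n\ge0}c_nZ^n,\qquad y_j=Z^{-a_j}\sum_{n\ge0}\frac{(a_j)_n^3}{\prod_i(1+a_j-a_i)_n}Z^{-n}\quad(j=1,2,3).$$
For a polynomial $f$ and a solution $y$, put $\langle f,y\rangle=(f(\theta)y)(z)$. Write $f\equiv0$ if
$$f(x)=x^3u(x)-z\,u(x+1)\prod_j(x+a_j)$$
for a polynomial $u$. Then $\langle f,y\rangle=0$ for every solution $y$. The quotient $\Qb[x]/\!\equiv$ has basis $1,x,x^2$.

\begin{lemma}\label{periods}
(a) If $f\in\Qb[x]$ and $\langle f,y_0\rangle$ is algebraic over $\Q(\pi)$, then $f\equiv gL$ for some $g\in\Qb$.

(b) Let $p$ be good with $|z|_p>1$, and let $Y_j=\langle L,y_j\rangle$, summed $p$-adically. Then $Y_1Y_3\neq0$, and
$$\kappa_p=\frac{Y_2^2}{Y_2^2-Y_1Y_3}$$
is a rational number. Distinct primes $p$ give distinct values $\kappa_p$.
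\end{lemma}
\begin{proof}
Let $\omega=w^{\nu}d\mathsf x/\mathsf y$, where $\nu=\frac12$ for $s=\frac14$ and $\nu=\frac14$ for $s=\frac13$. Classically, the class of $\omega$ satisfies Gauss's equation in $Z$ with parameters $(\frac{a_1}2,\frac{a_3}2;1)$. By Clausen's formula our operator is the symmetric square of that equation, and $y_0$ is an algebraic constant times $(\pi^{-1}\int_\gamma\omega)^2$ for an integral cycle $\gamma$. So $f\mapsto f(\theta)\omega^2$ identifies $\Qb[x]/\!\equiv$ with $\mathrm{Sym}^2H^1_{dR}(E)$. The polarization identifies the latter with the endomorphisms of $H^1_{dR}(E)$ of trace zero.

(a) Let $\delta\ne0$ be an endomorphism of $E$ of trace zero, with eigenvectors $e_\pm\in H^1_{dR}(E)$. By Legendre's relation, the product of the periods $\int_\gamma e_\pm$ lies in $\Qb^\times\pi$. Hence $e_+^2,\ e_+e_-,\ e_-^2$ pair with $y_0$ to nonzero algebraic multiples of
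$$\Omega^2/\pi^2,\qquad 1/\pi,\qquad 1/\Omega^2,$$
where $\Omega$ is a nonzero period of $E$. By Chudnovsky's theorem, $\Omega$ and $\pi$ are algebraically independent \cite[Chapter~7]{Ch}. So the classes whose value is algebraic over $\Q(\pi)$ form the line spanned by $e_+e_-$. This line contains $L$, and it corresponds to the multiples of $\delta$.

(b) By \eqref{curves}, $|z|_p>1$ gives $|w|_p<1$. Thus $E$ and $E_0$ have the same good reduction $\overline E$. Horizontal sections of $H^1_{dR}(E_w)$ on the disc $|w|_p<1$ are identified with the crystalline cohomology of $\overline E$, compatibly with endomorphisms of the fibres \cite{BO}.

Let $g_1\sim Z^{-a_1/2}$ and $g_2\sim Z^{-a_3/2}$ be the local solutions of Gauss's equation at $\infty$, so that $(y_1,y_2,y_3)=(g_1^2,g_1g_2,g_2^2)$. Write $\omega=g_1e_1+g_2e_2$ with $e_1,e_2$ horizontal. The family has the symmetry $(\mathsf x,\mathsf y,w)\mapsto(-\mathsf x,i\mathsf y,-w)$, respectively $(\zeta_3\mathsf x,\mathsf y,\zeta_3^2w)$. The form $d\mathsf x/\mathsf y$ is an eigenvector of this symmetry, and $w^{-\nu}g_1$, $w^{-\nu}g_2$ are eigenfunctions with distinct eigenvalues. So $e_1,e_2$ are eigenvectors of the endomorphism $\iota=\sqrt{-1}$, respectively $\sqrt{-3}$, of $E_0$.

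The class of $L$ is $Y_1e_1^2+2Y_2e_1e_2+Y_3e_2^2$. Hence in the basis $e_1,e_2$ the matrix of $\iota$ is diagonal, and that of $\delta$ is a nonzero multiple of $\left(\begin{smallmatrix}Y_2&-Y_1\\Y_3&-Y_2\end{smallmatrix}\right)$. It follows that $Y_2^2\ne Y_1Y_3$ and
$$\kappa_p=\frac{\operatorname{tr}(\delta\iota)^2}{4\deg\delta\,\deg\iota}\in\Q,$$
the trace being taken in $\End(\overline E)$. Since $\Q(\delta)\not\cong\Q(\iota)$, the curve $\overline E$ is supersingular and $\delta,\iota$ are not proportional. The norm form is definite, so $\kappa_p<1$, which gives $Y_1Y_3\ne0$. Orthogonalizing $\delta$ against $\iota$ shows that $\End(\overline E)\otimes\Q$ is the quaternion algebra $(\iota^2,(1-\kappa_p)\delta^2)_\Q$. This algebra is ramified exactly at $p$ and $\infty$, so $\kappa_p$ determines $p$.
\end{proof}

\section{Continuation through roots of unity}

In this section, primes are good, and the order of every root of unity at which we expand is a product of good primes.

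\subsection{The reflected series}
The ratio $h_{n+1}/h_n$ is the value at $x=n$ of
$$R(x)=\pm q^{A(2x+1)+B}\prod_i\prod_{k=1}^{b_i}\big(1-q^{d_i(b_ix+k)}\big)^{e_i},$$
a rational function of $q$ and $q^{12x}$. As $\mu_1(a_j)=1$, it has a simple zero along $x=-a_j$, and no other zero or pole along $x\in-a_j+\Z$. Define
\begin{equation}\label{Cj}
C_j=\sum_{n\ge0}P(-a_j-n)\prod_{k=1}^nR(-a_j-k)^{-1},\qquad D(m)=-\sum_ie_ib_i\gcd(d_i,m).
\end{equation}
The summands lie in $\Qb(q)$. At a root of unity $\zeta$ of order $m$, the $n$-th summand is zero or has order at least $nD(m)/m-O(1)$. So if $D(m)>0$, then $C_j$ converges formally in $\Qb((q-\zeta))$.

Near $\zeta$ put $q=\zeta e^{-\eps}$ and $\partial=d/d\eps=-q\,d/dq$. Each Laurent coefficient of $\partial\log(1-q^k)$ is a quasi-polynomial of period $m$ in $k\geq 1$. Summing, each Laurent coefficient of $\partial\log h_n$ is a quasi-polynomial of period $m$ in $n\geq 0$. These quasi-polynomials can be evaluated at any rational $x$ with denominator prime to $m$. Call the result $\lambda_\zeta(x)\in\Qb((\eps))$. For instance, $\lambda_1(x)=\partial\log\varphi(x)$.

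For $\kappa\in\Q$, we shall transport the following relations between expansions at $\zeta$:
\begin{equation}\tag{$\star_\kappa$}
C_1C_3\ne0,\qquad \partial\log\frac{C_1}{C_3}=\lambda_\zeta(-a_3)-\lambda_\zeta(-a_1),\qquad \kappa\,C_1C_3=(\kappa-1)\rho\,C_2^2 .
\end{equation}
They hold for at most one $\kappa$. Indeed, two values would give $C_1C_3=\rho C_2^2=0$. When $D(m)>0$ the relations concern series over $\Qb$ and involve no choice of prime.

\subsection{Local form of a $q$-factorial term}\label{local}
Fix a prime $p$, an embedding $\Qb\subset\Qb_p$, and a root of unity $\zeta_0$ of order $m$ prime to $p$. Let $\D$ be a closed disc $|q-\zeta_0|\le r<1$ with $r\in p^\Q$, and let $\|\cdot\|$ be the supremum norm on $\mathcal O(\D)$. Choose $M=mp^N$ with $N\geq1$ so large that $\|q^{M/p}-1\|\le|p|^2$. Put $Q=q^M$ and $q^{k+Mc\xi}=q^k\exp(c\xi\log Q)$ for integers $k,c$. Let $\UU$ be the multiplicative group of series
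$$1+\sum_{j\ge1}u_j(q)(p\xi)^j,\qquad u_j\in\mathcal O(\D),\quad\|u_j\|\le1.$$

\begin{lemma}\label{factor}
(a) Let $(k,c)\neq(0,0)$. Up to a nonzero element of $\mathcal O(\D)$ and an element of $\UU$, the function $1-q^{k+Mc\xi}$ equals $\xi+k/(Mc)$ if $M\mid k$, $c\ne0$ and $k/(Mc)\in\Z_p$, and equals $1$ otherwise. Also $Q^{c\xi}\in\UU$.

(b) For $U\in\UU$, the products $\prod_{0\le j<k}U(j)$ interpolate to a locally analytic function $G:\Z_p\to\mathcal O(\D)^\times$ with $G(\xi+1)=U(\xi)G(\xi)$.
\end{lemma}
\begin{proof}
(a) We have $\|Q-1\|\le|p|^3$. So $Q^{c\xi}\in\UU$, and the coefficient of $\xi^j$ in $(Q^{c\xi}-1)/(Q-1)$ has norm at most $|p|^{j-1}$.

Suppose $M\nmid k$. We claim $\|(Q-1)/(q^k-1)\|\le|p|$. If $m\nmid k$, then $|q^k-1|=1$ on $\D$. If $m\mid k$, then $q^k-1$ is $q^{mp^v}-1$ times a function of absolute value $1$, for some $v<N$; and $(Q-1)/(q^{mp^v}-1)$ is divisible in $\Z[q]$ by $\Phi_p(q^{M/p})$, which has norm $|p|$. The claim gives $1-q^kQ^{c\xi}\in(1-q^k)\UU$.

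If $k=Mk'$, then $1-Q^{k'+c\xi}\in(k'+c\xi)\log Q\cdot\mathcal O(\D)^\times\UU$. Finally, $k'+c\xi\in k'\UU$ if $c=0$ or $k'/c\notin\Z_p$.

(b) The coefficient of $\xi^j$ in $\log U$ has norm at most $j|p|^j$. The polynomial $\sum_{i<\xi}i^j$ has coefficients of size at most $p(j+1)$. So $\sum_{i<\xi}\log U(i)$ is a power series converging for $|\xi|\le1$. Its values have norm at most $|p|$ on $\Z_{\ge0}$, hence on $\Z_p$. Its exponential is therefore locally analytic.
\end{proof}

Put $R_u(\xi)=\prod_{0\le j<u}R(j+M\xi)$ for $0\le u\le M$. The factors of $R_M$ are $1-q^{d_i(k+b_iM\xi)}$ with $1\le k\le b_iM$. Hence Lemma \ref{factor} gives
\begin{equation}\label{period}
R_M(\xi)=W(q)\,\varrho(\xi)\,U(\xi),\qquad \varrho(\xi)=\varpi^{-\sum\mu(\beta)}\prod_\beta(\xi+\beta)^{\mu(\beta)},\qquad W=\frac{h_M(q)}{\varrho(0)}.
\end{equation}
Here $U\in\UU$, $\varpi^{p-1}=-p$, the index $\beta$ runs over $\Z_{(p)}\cap(0,1]$, and
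$$\mu(\beta)=\sum_{i:\ \gcd(d_i,M)\,b_i\beta\,\in\,\Z}e_i .$$
Let $G$ be attached to this $U$. We record three facts.
\begin{itemize}
\item If the denominator of $\beta$ is prime to $M$, then $\mu(\beta)=\mu_1(\beta)$.
\item At a root of unity in $\D$ of order $m'$, the rational function $W$ has order $-MD(m')/m'$. If $m=1$ and $|z|_p>1$, then $|W(1)|=|c_Mz^M/\varrho(0)|>1$ for large $N$.
\item A product of $k$ consecutive values $\varrho(\xi-1)\cdots\varrho(\xi-k)$, for fixed $\xi\in\Z_{(p)}$ and with no zero or pole among them, has valuation $O(\log k)$. Indeed, each linear factor contributes $k/(p-1)+O(\log k)$.
\end{itemize}

Since $M\equiv\pm1$ modulo the denominators of the $a_j$, we can write
$$-a_j=u_j-Ma_j^*,\qquad u_j\in\{0,\dots,M-1\},$$
where either $a_j^*=a_j$ for all $j$, or $a_j^*=1-a_j$ for all $j$. For $a\in\{a_1,a_2,a_3\}$ put $B_k(a)=\prod_{i=1}^k\varrho(-a-i)^{-1}$.

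\begin{lemma}\label{blocks}
There are a locally analytic $\Psi:\Z_p\to\mathcal O(\D)$, a polynomial $\Delta$ whose roots lie in $\Z_{(p)}$ but in no class $-a_j+\Z$, and meromorphic functions $\phi_j$ on $\D$, such that
\begin{equation}\label{Cblocks}
C_j=\phi_j(q)\sum_{k\ge0}\Psi(-a_j^*-k)\,\frac{B_k(a_j^*)}{\Delta(-a_j^*-k)}\,W^{-k}.
\end{equation}
On the part of $\D$ where $|W|>1$, poles of $W$ included, $C_j$ converges to a meromorphic function, whose Laurent expansions may be computed termwise.
\end{lemma}
\begin{proof}
Put $S(\xi)=\sum_{u<M}P(u+M\xi)R_u(\xi)$. Write each $\Phi_k$ in $P$ as a quotient of binomials. Lemma \ref{factor} then gives $S=\phi(q)\psi(\xi)/\Delta(\xi)$, with $\phi$ meromorphic and $\psi$ a power series over $\mathcal O(\D)$ converging for $|\xi|\leq1$. Neither $P$ nor $R$ has a pole along any $x\in-a_j+\Z$, so $\Delta$ can be chosen as stated.

Let $\xi_k=-a_j^*-k$. Group the points $-a_j-n$ into the blocks $u+M\xi_k$, $0\le u<M$. The points of the first block with $u>u_j$ contribute nothing, because $R(-a_j)=0$. Thus
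$$C_j=R_{u_j}(\xi_0)^{-1}\sum_{k\ge0}S(\xi_k)\prod_{i=1}^kR_M(\xi_i)^{-1}.$$
By \eqref{period}, the product equals $W^{-k}B_k(a_j^*)G(\xi_k)/G(\xi_0)$. So \eqref{Cblocks} holds with $\Psi=\psi G$. Both $B_k(a_j^*)$ and $\Delta(\xi_k)$ have valuation $O(\log k)$, and $\Psi$ is bounded. This gives locally uniform convergence of the sum in \eqref{Cblocks} where $|W|>1$. The same estimate applies to each member of a block.
\end{proof}

\begin{lemma}\label{gamma}
There is a nonzero meromorphic function $\Gamma$ on $\D$ such that, at every root of unity $\zeta\in\D$, the expansion of $\partial\log\Gamma$ is $12(\lambda_\zeta(-a_3)-\lambda_\zeta(-a_1))$.
\end{lemma}
\begin{proof}
Fix $u<M$. By Lemma \ref{factor} and \eqref{period}, for integers $k\ge0$ the function $h_{u+Mk}$ is a constant depending on $k$ times $\chi_u(q)W^kG_u(k)$. Here $\chi_u$ is meromorphic and $G_u:\Z_p\to\mathcal O(\D)^\times$ is continuous. So
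$$\lambda_\zeta(u+Mk)=\partial\log\chi_u+k\,\partial\log W+\partial\log G_u(k).$$
The order of $\zeta$ divides $M$, so the Laurent coefficients on the left are polynomials in $k$. Those on the right are continuous in $k\in\Z_p$. Hence the identity persists at $(u,k)=(u_j,-a_j^*)$. Take $\Gamma=\Gamma_3/\Gamma_1$, where $\Gamma_j=\big(\chi_{u_j}G_{u_j}(-a_j^*)\big)^{12}W^{-12a_j^*}$.
\end{proof}

\subsection{A hypergeometric isocrystal}
We now regard $W$ as a variable, and put $\vartheta=W\,d/dW$. Let $K$ be the field of germs of analytic functions at the Gauss point of the Berkovich $W$-line, with coefficients in finite extensions of $\Q_p$. Its field of constants is $\Qb_p$. Let $\HH$ be the differential module over $K$ defined by
\begin{equation}\label{hyp}
\prod_{\mu(\beta)<0}(\vartheta+\beta-1)^{-\mu(\beta)}-\varpi^{-\sum\mu(\beta)}\,W\prod_{\mu(\beta)>0}(\vartheta+\beta)^{\mu(\beta)}.
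\end{equation}
The series $\sum_kB_k(a)W^{-a-k}$, for $a=a_1,a_2,a_3$, are solutions converging for $|W|>1$. As $\mu(1)=-3$, there are also three solutions of exponent $0$, two of them logarithmic, converging for $0<|W|<1$.

We use the following known results. Let $X=\mathbb G_m$ if $\sum\mu(\beta)\ne0$, and $X=\mathbb G_m\setminus\{1\}$ otherwise.
\begin{enumerate}
\item The operator \eqref{hyp} defines an overconvergent $F$-isocrystal on $X$ over a finite field, with the Frobenius traces of Katz's hypergeometric sheaf \cite[Main Theorem and \S4.2]{Mi}. Like that sheaf \cite[Theorem~8.4.2]{Ka}, it is geometrically irreducible and has Euler characteristic $-1$.
\item Restriction of overconvergent isocrystals to a dense open subset is fully faithful and creates no new subobjects \cite[\S5]{Ke1}. So the geometric monodromy group $\GG\subset\mathrm{GL}(V)$ of the isocrystal is the differential Galois group of $\HH$ over $K$. The finite group $\GG/\GG^\circ$ is a quotient of $\pi_1(X_{\overline{\mathbb F}_p})$ \cite{Cr}, \cite[\S3.3]{DA}.
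\item At each puncture, the local monodromy theorem gives a homomorphism $I\times\mathbb G_a\to\GG$, where the inertia group $I$ has finite image. At a regular singular point with exponents in $\Z_{(p)}$, it is tame and is read off from the formal solutions \cite[Chapters~13 and~20]{Ke2}. The Grothendieck-Ogg-Shafarevich formula holds \cite[\S4]{Ke3}.
\end{enumerate}
Consequently, if $X=\mathbb G_m$, one of $0,\infty$ is tame and the other has Swan conductor $\Sw(V)=1$. Otherwise all three punctures are tame, and the local monodromy at $1$ is a pseudo-reflection.

Let $K_\infty$ be the field generated over $K$ by the powers $W^\beta$, $\beta\in\Z_{(p)}$.

\begin{lemma}\label{mono}
(a) If $\beta=a_i-a_j\ne0$, then $\HH\otimes W^\beta\not\cong\HH$.

(b) The module $\HH\otimes\Kb$ is semisimple, its simple summands have rank at least $2$, and all its endomorphisms are defined over $K_\infty$.
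\end{lemma}
\begin{proof}
(a) An isomorphism would give a nonzero solution $\sum_{\xi\in\beta+\Z}c(\xi)W^\xi$ of \eqref{hyp}, converging on an annulus $r'<|W|<1$. On the class of $-\beta$ modulo $\Z$ we have $\mu=\mu_1\ge0$. So $\varrho$ has no pole on $\beta+\Z$, and $c(\xi+1)=\varrho(\xi)c(\xi)$. If $c(\xi_0)\ne0$, then $c(\xi_0-k)$ is nonzero for all $k\ge0$ and has valuation $O(\log k)$. This contradicts convergence.

(b) The Galois group over $\Kb$ is $\GG^\circ$. By Clifford's theorem, $V=V_1\oplus\dots\oplus V_c$ is a sum of $\GG^\circ$-isotypic components, permuted transitively by $\GG$. Write $V_1=F\otimes S$, where $S$ is irreducible under $\GG^\circ$ and $F$ is the multiplicity space. The logarithmic solutions give a nontrivial unipotent element of $\GG^\circ$, so $\dim S\ge2$. It remains to show that the action of $\pi_1(X_{\overline{\mathbb F}_p})$ on $\End_{\GG^\circ}(V)$ factors through the tame fundamental group of $\mathbb G_m$.

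Suppose $X\neq\mathbb G_m$. A pseudo-reflection $g\in\GG$ cannot move a component, since these have dimension at least $2$. On $V_1$ it acts as $g_F\otimes g_S$, with $g_F$ of finite order modulo scalars. If $g_F$ had two distinct eigenvalues, $g-1$ would have rank at least $\dim S\geq 2$. So $g$ acts trivially on $\End(F)$, and likewise for the other components. This settles the first case.

Suppose $X=\mathbb G_m$. Let $I\supset I^+$ be the inertia and wild inertia groups at the wild point, and let $I'\subset I$ be the stabilizer of $V_1$. The conductor formula gives
$$1\ge\Sw(\Ind_{I'}^IV_1)=\Sw(V_1)+\dim V_1\cdot\Sw(\Ind_{I'}^I\mathbf 1).$$
Hence $I^+\subset I'$, and the same holds for every component. The permutation action on the components is therefore tame on $\mathbb G_m$. So $I$ is transitive on them, $\Sw(V_1)=1$, and $\HH$ is induced from the Kummer covering of degree $c$. In particular $\HH\otimes W^{1/c}\cong\HH$.

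At the wild point we have exhibited three tame solutions. Their exponents are either all $0$, or $-a_1,-a_2,-a_3$; in the second case they are incongruent modulo $1/c$ by (a). Twisting by powers of $W^{1/c}$ gives $\dim V^{I^+}\ge3c$. That is, $\dim V_1^{I^+}\ge3$.

We must show that $I^+$ acts on $F$ by scalars. Suppose not. As $I'$ has cohomological dimension $1$, its projective actions on $F$ and $S$ lift to linear actions with finite image and with $V_1=F\otimes S$. For every irreducible $I'$-summand $S'$ of $S$, the representation $F\otimes S'$ is wild. Swan conductors are integers, so $S$ is irreducible under $I'$. Since $\dim S\ge2$ and $I'/I^+$ is procyclic, $I^+$ is not scalar on $S$. The same argument now shows that $F$ is irreducible.

Because $V_1^{I^+}\ne0$, we get $V_1\cong\End(S)\otimes\chi$ for a tame character $\chi$. The restriction of $S$ to $I^+$ is a sum $\bigoplus_{i\in\Z/k}S_i$ of distinct irreducibles, permuted cyclically by $I'$, and $k=\dim V_1^{I^+}\ge3$. Then $\bigoplus_i\mathrm{Hom}(S_i,S_{i+1})$ and $\bigoplus_i\mathrm{Hom}(S_i,S_{i+2})$ are two different wild $I'$-summands of $\End(S)$. This gives $\Sw(V_1)\ge2$, a contradiction.
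\end{proof}

Let $\mathcal F\supset K$ be the field of germs of meromorphic functions on annuli $1<|W|<r'$, as $r'\to1$. We work in its algebraic closure $\overline{\mathcal F}\supset\Kb$. For $a\in\{a_1,a_2,a_3\}$, put
$$H_a=\sum_{k\ge0}\frac{B_k(a)}{\Delta(-a-k)}W^{-a-k},\qquad \MM_a=\sum_{i\ge0}K\,\vartheta^iH_a\subset W^{-a}\mathcal F .$$
The series $\Delta(\vartheta)H_a$ is a nonzero solution of \eqref{hyp}. So $\MM_a$ contains a copy of $\HH$. The quotient by this copy is a quotient of $K[\vartheta]/K[\vartheta]\Delta(\vartheta)$, and its constituents are modules $KW^\beta$ with $\Delta(\beta)=0$.

\begin{lemma}\label{sep}
If $a\ne a'$, then $\Kb\MM_a\cap\Kb\MM_{a'}=0$.
\end{lemma}
\begin{proof}
Let $\mathcal E=(\MM_a\oplus\MM_{a'})\otimes\Kb$, let $\mathcal E_0\subset\mathcal E$ be the submodule $\HH^2\otimes\Kb$, and let $\mathcal N$ be the kernel of the sum map $\mathcal E\to\overline{\mathcal F}$. We first show that $\mathcal N$ is defined over $K_\infty$.

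The submodule $\mathcal N\cap\mathcal E_0$ is defined over $K_\infty$ by Lemma \ref{mono}(b). So is the image $\mathcal N'$ of $\mathcal N$ in $\mathcal E/\mathcal E_0$, because over $K_\infty$ this quotient has a unipotent, hence connected, Galois group. A conjugate of $\mathcal N$ over $K_\infty$ therefore differs from $\mathcal N$ by a homomorphism $\mathcal N'\to\mathcal E_0/(\mathcal N\cap\mathcal E_0)$. The constituents of the source have rank $1$ and those of the target have rank at least $2$. So this homomorphism vanishes.

It now suffices to prove $K_\infty\MM_a\cap K_\infty\MM_{a'}=0$. The powers $W^\beta$, for $\beta$ modulo $\Z$, are linearly independent over $\mathcal F$. Thus it suffices to prove $\MM_a\cap W^{a'-a}\MM_{a'}=0$.

A simple submodule of $\MM_a$ of rank one would be spanned by $W^\beta$ with $\Delta(\beta)=0$. But $\beta\notin-a+\Z$, so $W^\beta\notin W^{-a}\mathcal F$. Hence every simple submodule of $\MM_a$ is isomorphic to $\HH$, and the same holds for $\MM_{a'}$. A simple submodule of the intersection would then contradict Lemma \ref{mono}(a).
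\end{proof}

\subsection{The continuation principle}
\begin{proposition}\label{cont}
Let $\zeta_0$ have order $m$ prime to $p$. Assume either that $D(m)>0$, or that $\zeta_0=1$ and $|z|_p>1$. Suppose that the expansions of the $C_j$ at $\zeta_0$ satisfy $(\star_\kappa)$. Then $D(mp^i)\ge0$ for all $i\ge1$. If $D(mp^i)>0$, the formal series $C_j$ at $\zeta=\zeta_0\zeta_{p^i}$ satisfy $(\star_\kappa)$.
\end{proposition}
\begin{proof}
Use the notation of \S\ref{local}, with $r>|\zeta-\zeta_0|$. Let $\D^\circ$ be the Berkovich open disc $|q-\zeta_0|<r$. By assumption $|W|>1$ near $\zeta_0$. Let $\D^+$ be the connected component of $\{|W|>1\}\cap\D^\circ$ containing $\zeta_0$. By Lemmas \ref{blocks} and \ref{gamma} and the identity theorem, the $C_j$ are meromorphic on $\D^+$ and satisfy there
\begin{equation}\label{glob}
C_1C_3\ne0,\qquad (C_1/C_3)^{12}=\mathrm{const}\cdot\Gamma,\qquad \kappa\,C_1C_3=(\kappa-1)\rho\,C_2^2.
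\end{equation}

We claim that $\D^+=\D^\circ$. Otherwise $\D^+$ has a boundary point $\mathfrak x\in\D^\circ$, and $W$ maps $\mathfrak x$ to the Gauss point. The local ring $\mathcal O_{\mathfrak x}$ is then a field, finite over $K$. The set $\D^+$ contains a germ of annulus ending at $\mathfrak x$, which is finite over the germ $1<|W|<r'$. So we may regard the $C_j$ as elements of $\overline{\mathcal F}$, with $\mathcal O_{\mathfrak x}\subset\Kb$.

By Amice's theorem \cite{Am}, the locally analytic function $\Psi$ has a Mahler expansion
$$\Psi(\xi)=\sum_{n\ge0}\psi_n(q)\binom{\xi}{n},\qquad \|\psi_n\|=O(\eta^n)\ \text{ for some }\eta<1.$$
The module defined by \eqref{hyp} composed with $\Delta(\vartheta)$ is an extension of overconvergent connections, so it is overconvergent. Moreover $\binom{\vartheta}{n}=\frac{W^n}{n!}\big(\frac d{dW}\big)^n$. Hence, on a fixed strict neighbourhood $\mathcal V$ of the tube of $X$,
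$$\binom{\vartheta}{n}H_a=\sum_{i<i_0}b_{ni}(W)\,\vartheta^iH_a,\qquad\|b_{ni}\|_{\mathcal V}=O(\eta^{-n/2}),$$
where $i_0$ is the rank of that module. Substituting in \eqref{Cblocks} gives, on the annulus,
$$C_j=\phi_j(q)\,W^{a_j^*}\sum_{i<i_0}\Big(\sum_{n\ge0}\psi_n(q)\,b_{ni}(W(q))\Big)\,\vartheta^iH_{a_j^*}.$$
The inner sums converge in a neighbourhood of $\mathfrak x$, so $C_j\in\Kb\MM_{a_j^*}$. By \eqref{glob}, $C_1/C_3\in\Kb$. Thus $C_1$ is a nonzero element of $\Kb\MM_{a_1^*}\cap\Kb\MM_{a_3^*}$, contrary to Lemma \ref{sep}. This proves the claim.

Therefore $|W|>1$ at $\zeta$, so $W$ does not vanish there, and $D(mp^i)\ge0$. If $D(mp^i)>0$, the Laurent expansions of the functions $C_j$ at $\zeta$ are the formal sums \eqref{Cj}. Now \eqref{glob} and Lemma \ref{gamma} give $(\star_\kappa)$ at $\zeta$.
\end{proof}

\section{Formulas without modular $q$-factorial analogues: five examples}

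\begin{theorem}\label{crit}
Under the assumptions of \S2.1, suppose that two distinct good primes $p,\ell$ divide the denominator of $z$, and that
\begin{equation}\label{cond}
(p-1)\,v_p(z)\notin(\ell-1)\,\Z[1/p].
\end{equation}
Then, for every $q$-factorial term deforming \eqref{gen}, some $f_k$ is transcendental over $\Q(\pi)$.
\end{theorem}
\begin{proof}
Suppose all $f_k=\langle p_k,y_0\rangle$ are algebraic over $\Q(\pi)$. By Lemma \ref{periods}(a), $p_k\equiv g_kL$ with $g_k\in\Qb$ and $g_0=1$. Put $g=\sum g_k\eps^k$.

We first expand the $p$-adic functions $C_j$ at $q=1$. We have $R(x)=R^0(x)\varphi(x+1)/\varphi(x)$, where $R^0(x)=z\prod_i(x+a_i)/(x+1)^3$. The product $\prod_{k=1}^nR^0(-a_j-k)^{-1}$ is the $n$-th term of the series $z^{a_j}y_j(z)$. Hence
$$\varphi(-a_j)\,C_j=z^{a_j}\sum_k\langle p_k,y_j\rangle\,\eps^k=z^{a_j}Y_j\,g .$$
By Lemma \ref{periods}(b) and the definition of $\rho$, these expansions satisfy $(\star_{\kappa_p})$. In the same way, the $\ell$-adic expansions at $q=1$ satisfy $(\star_{\kappa_\ell})$. Proposition \ref{cont} gives $D(p^i)\ge0$ and $D(\ell^j)\ge0$ for all $i,j$.

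Next, $\sum_{i\ge1}p^{-i}\gcd(d,p^i)=v_p(d)+\frac1{p-1}$. Together with $D(1)=0$ and \eqref{vz}, this yields
\begin{equation}\label{sum}
-v_p(z)=\sum_{i\ge1}\frac{D(p^i)}{p^i},\qquad -(p-1)v_p(z)=\sum_{i\ge1}\frac{D(p^i)-D(p^{i-1})}{p^{i-1}},
\end{equation}
and the second sum is finite. By \eqref{cond}, there is an $i$ with $D(p^i)\not\equiv0\pmod{\ell-1}$. In particular $D(p^i)>0$. The first identity in \eqref{sum}, applied to $\ell$, gives a $j$ with $D(\ell^j)>0$. By Proposition \ref{cont}, $(\star_{\kappa_p})$ holds at $\zeta_{p^i}$ and $(\star_{\kappa_\ell})$ holds at $\zeta_{\ell^j}$.

These are identities between series over $\Qb$, so we may change the prime. Apply Proposition \ref{cont} to the $\ell$-adic disc around $\zeta_{p^i}$. It gives $D(p^i\ell^j)\ge0$. On the other hand, $\gcd(d,\ell^j)\equiv1\pmod{\ell-1}$ for every $d$, so
\begin{equation}\label{cong}
D(p^i\ell^j)\equiv D(p^i)\not\equiv0\pmod{\ell-1}.
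\end{equation}
Hence $D(p^i\ell^j)>0$, and $(\star_{\kappa_p})$ holds at $\zeta_{p^i}\zeta_{\ell^j}$. Applying Proposition \ref{cont} to the $p$-adic disc around $\zeta_{\ell^j}$ shows that $(\star_{\kappa_\ell})$ holds for the same formal series. Thus $\kappa_p=\kappa_\ell$, contradicting Lemma \ref{periods}(b).
\end{proof}

The following examples check the hypotheses for the five series. This completes the proof of Theorem \ref{trans}, and with it the proof of Theorem \ref{main}. The identities and their CM fields are classical \cite{BB,ChC,CC}.

\begin{romexample}
For Ramanujan's series \eqref{ram}, $s=\frac14$, $z=3^{-8}11^{-4}$, and the CM field is $\Q(\sqrt{-58})$. Take $(p,\ell)=(3,11)$. Condition \eqref{cond} holds because $16\notin10\,\Z[1/3]$.
\end{romexample}

\begin{romexample}
For the Chudnovsky series \eqref{chud}, $s=\frac13$, $z=-(2^4\cdot5\cdot23\cdot29)^{-3}$, and the CM field is $\Q(\sqrt{-163})$. Take $(p,\ell)=(5,23)$. We have $12\notin22\,\Z[1/5]$.
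\end{romexample}

\begin{romexample}
The series with $s=\frac14$, $z=99^{-2}$ and $L(n)=280n+19$ has CM field $\Q(\sqrt{-22})$. Take $(p,\ell)=(3,11)$. We have $8\notin10\,\Z[1/3]$.
\end{romexample}

\begin{romexample}
The series with $s=\frac13$, $z=(4/85)^3$ and $L(n)=133n+8$ has CM field $\Q(\sqrt{-7})$. Take $(p,\ell)=(5,17)$. We have $12\notin16\,\Z[1/5]$.
\end{romexample}

\begin{romexample}
The series with $s=\frac13$, $z=-440^{-3}$ and $L(n)=261702n+10177$ has CM field $\Q(\sqrt{-67})$. Take $(p,\ell)=(11,5)$. We have $30\notin4\,\Z[1/11]$.
\end{romexample}

\begin{remark}
The proof of Lemma \ref{periods} identifies what goes wrong. Each $f_k$ is a $\Qb$-linear combination of $\Omega^2/\pi^2$, $1/\pi$ and $1/\Omega^2$, and for some $k$ the period $\Omega$ really occurs. A closed form for a $q$-factorial analogue of \eqref{ram} would therefore have to produce the Chowla-Selberg period of $\Q(\sqrt{-58})$ in its expansion at $q=1$.
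\end{remark}

\begin{remark}
The congruence \eqref{cong} excludes the case $D(p^i\ell^j)=0$, in which the reflected series need not converge formally at the last corner of the square. This case is left open for Ramanujan's series with $z=-882^{-2}$, where \eqref{cond} fails. It is also an obstacle to extending Theorem \ref{main} to arbitrary products of symbols $(q^u;q^v)_n$, for which \eqref{cong} need not hold.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Am} Y. Amice, Interpolation $p$-adique, \emph{Bull. Soc. Math. France} 92 (1964).
\bibitem{An} Y. Andr\'e, \emph{Period mappings and differential equations. From $\mathbb C$ to $\mathbb C_p$}, MSJ Memoirs 12, 2003.
\bibitem{Au} K. C. Au, $q$-analogues of Wilf-Zeilberger seeds and Ramanujan $1/\pi^k$-formulas, arXiv:2403.04555.
\bibitem{BO} P. Berthelot and A. Ogus, $F$-isocrystals and de Rham cohomology I, \emph{Invent. Math.} 72 (1983).
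\bibitem{Be} F. Beukers, Algebraic values of $G$-functions, \emph{J. reine angew. Math.} 434 (1993).
\bibitem{BB} J. M. Borwein and P. B. Borwein, \emph{Pi and the AGM}, Wiley, 1987.
\bibitem{Ca} J. M. Campbell, The construction of $q$-analogues via ${}_3\phi_2$-series and $q$-difference equations, arXiv:2602.14314.
\bibitem{ChC} H. H. Chan and S. Cooper, Rational analogues of Ramanujan's series for $1/\pi$, \emph{Math. Proc. Cambridge Philos. Soc.} 153 (2012).
\bibitem{CC} D. V. Chudnovsky and G. V. Chudnovsky, Approximations and complex multiplication according to Ramanujan, in \emph{Ramanujan Revisited}, Academic Press, 1988.
\bibitem{Ch} G. V. Chudnovsky, \emph{Contributions to the theory of transcendental numbers}, Amer. Math. Soc., 1984.
\bibitem{Cr} R. Crew, $F$-isocrystals and their monodromy groups, \emph{Ann. Sci. \'Ecole Norm. Sup.} 25 (1992).
\bibitem{DA} M. D'Addezio, The monodromy groups of lisse sheaves and overconvergent $F$-isocrystals, \emph{Selecta Math.} 26 (2020).
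\bibitem{GZa} B. Gross and D. Zagier, On singular moduli, \emph{J. reine angew. Math.} 355 (1985).
\bibitem{Gu} J. Guillera, WZ pairs and $q$-analogues of Ramanujan series for $1/\pi$ (with an appendix by W. Zudilin), \emph{J. Difference Equ. Appl.} 24 (2018).
\bibitem{GL} V. J. W. Guo and J.-C. Liu, $q$-Analogues of two Ramanujan-type formulas for $1/\pi$, \emph{J. Difference Equ. Appl.} 24 (2018).
\bibitem{GZ} V. J. W. Guo and W. Zudilin, Ramanujan-type formulae for $1/\pi$: $q$-analogues, \emph{Integral Transforms Spec. Funct.} 29 (2018).
\bibitem{Ha} K. Habiro, Cyclotomic completions of polynomial rings, \emph{Publ. Res. Inst. Math. Sci.} 40 (2004).
\bibitem{Ka} N. M. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Studies 124, 1990.
\bibitem{KT} N. M. Katz and P. H. Tiep, Monodromy groups of Kloosterman and hypergeometric sheaves, \emph{Geom. Funct. Anal.} 31 (2021).
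\bibitem{Ke3} K. S. Kedlaya, Fourier transforms and $p$-adic `Weil II', \emph{Compos. Math.} 142 (2006).
\bibitem{Ke1} K. S. Kedlaya, Semistable reduction for overconvergent $F$-isocrystals I, \emph{Compos. Math.} 143 (2007).
\bibitem{Ke2} K. S. Kedlaya, \emph{$p$-adic differential equations}, Cambridge Univ. Press, 2010.
\bibitem{Ko} N. Koblitz, $q$-Extension of the $p$-adic gamma function, \emph{Trans. Amer. Math. Soc.} 260 (1980).
\bibitem{Mi} K. Miyatani, $p$-adic generalized hypergeometric equations from the viewpoint of arithmetic $\mathcal D$-modules, \emph{Amer. J. Math.} 142 (2020).
\bibitem{VZ} M. Vlasenko and S. Zwegers, Nahm's conjecture: asymptotic computations and counterexamples, \emph{Commun. Number Theory Phys.} 5 (2011).
\bibitem{Zw} S. Zwegers, \emph{Mock theta functions}, PhD thesis, Utrecht, 2002.
\end{thebibliography}

\end{document}
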